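\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\LARGE Optimal regularity for sharp $L^p$ Hardy inequalities\\ and their series expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diver}{{\rm div}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
We determine how regular a closed $n$-dimensional surface $K\subset\R^N$ must be to guarantee that the
$L^p$ Hardy inequality with distance from $K$ holds, up to a lower order term, with the constant of a
flat surface. With $\ell=\log(1/r)$, the critical modulus of continuity of the tangent plane is
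$(\ell\log\ell)^{-1/2}$ for $n=1$, $\ell^{-1/2}(\log\ell)^{-1}$ for $n=2$ and $\ell^{-(n-1)/n}$ for
$n\geq3$. With slightly more regularity, and no curvature assumption, the whole logarithmic series can be
added with best constants. We also find the exact order by which the Hardy constant can drop for a
Lipschitz graph of small slope.
\end{abstract}

\section{Introduction}

Let $K$ be an affine subspace of $\R^N$ of codimension $k$, $1\leq k\leq N-1$, and let $d(x)=\dist(x,K)$.
For $1<p<\infty$, $p\neq k$, Hardy's inequality reads
\begin{equation}
\int|\nabla u|^pdx\geq|H|^p\int\frac{|u|^p}{d^p}dx,\qquad u\in C_c^\infty(\R^N\setminus K),
\qquad H=\frac{k-p}{p},
\label{1.1}
\end{equation}
and the constant is sharp. When $K$ is curved, (\ref{1.1}) may fail. Brezis and Marcus \cite{BM}
discovered that, for $p=2$ and $K$ the boundary of a bounded $C^2$ domain $\Omega$, a lower order term
restores the sharp constant:
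\begin{equation}
\int_\Omega|\nabla u|^pdx+M\int_\Omega|u|^pdx\geq|H|^p\int_\Omega\frac{|u|^p}{d^p}dx,
\qquad u\in C_c^\infty(\Omega\setminus K).
\label{1.2}
\end{equation}
They also showed that there is room for a logarithmic correction on the right.

Barbatis, Filippas and Tertikas \cite{BFT2}, following \cite{FT,BFT1}, proved that this correction is the
first term of an infinite series, for all $p$ and $k$. Their hypothesis is
\[
(p-k)(d\Delta d+1-k)\leq0\quad\mbox{in }\Omega\setminus K. \tag{C}
\]
For a smooth boundary this means mean convexity. For a smooth surface $K\subset\Omega$ with $k\geq2$ it
forces the mean curvature to vanish, and so it excludes all closed surfaces. Without a sign condition,
the proofs of (\ref{1.2}) known to us require a H\"older continuous tangent plane at least. In this work
we find the regularity that is really needed. It is weaker than Dini continuity of the tangent plane, it
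does not depend on $p$, and it does depend on the dimension of $K$.

We need some notation. Throughout, $n=N-k\geq1$ and $p\neq k$. An {\em $L$-graph} is the image under a
rigid motion of the graph of an $L$-Lipschitz map $h:\R^n\to\R^k$. A nonempty compact set $K$ is a
{\em surface with modulus $\omega$} if, for all sufficiently small $r$ and all $a\in K$, it coincides in
the ball $B(a,r)$ with an $\omega(r)$-graph. A closed $C^1$ submanifold whose tangent plane has modulus of
continuity $\omega$ is a surface with modulus $C\omega$. We take $\Omega$ to be a bounded domain such
that either $K\subset\Omega$, or $k=1$ and $K=\partial\Omega$. We fix $D>\sup_\Omega d$ and write
$\Omega_\delta=\{x\in\Omega:0<d(x)<\delta\}$. As in \cite{BFT2}, let
\[
X_1(t)=(1-\log t)^{-1},\qquad X_{i+1}(t)=X_1(X_i(t)),\qquad 0<t<1,
\]
and for $0\leq m\leq\infty$, with $X_i=X_i(d/D)$,
\[
I_m[u]=\int_\Omega|\nabla u|^pdx-\int_\Omega\frac{|u|^p}{d^p}
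\Bigl(|H|^p+c_*\sum_{i=1}^mX_1^2\cdots X_i^2\Bigr)dx,\qquad c_*=\frac{p-1}{2p}|H|^{p-2}.
\]
The critical modulus is
\[
\omega_n(r)=\begin{cases}X_1^{1/2}(r)\,X_2^{1/2}(r),&n=1,\\[2pt]
X_1^{1/2}(r)\,X_2(r),&n=2,\\[2pt] X_1^{(n-1)/n}(r),&n\geq3.\end{cases}
\]
Our main results are the following two theorems.

{\bf Theorem A }{\em Let $K$ be a surface with modulus $\omega=O(\omega_nX_2^5)$. Then:

(1) There exist $M,\delta>0$ such that for all $u\in C_c^\infty(\Omega\setminus K)$
\begin{equation}
\int_\Omega|\nabla u|^pdx+M\int_\Omega|u|^pdx\geq|H|^p\int_\Omega\frac{|u|^p}{d^p}dx
+c_*\sum_{i=1}^\infty\int_\Omega\frac{|u|^p}{d^p}X_1^2\cdots X_i^2\,dx .
\label{1.3}
\end{equation}
For $u\in C_c^\infty(\Omega_\delta)$ the term containing $M$ can be omitted.

(2) Every constant in the series is best possible. That is, for all $m\geq1$ and all $M,\delta>0$,
\[
\inf_{u\in C_c^\infty(\Omega_\delta)}
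\frac{I_{m-1}[u]+M\int_\Omega|u|^pdx}{\int_\Omega|u|^pd^{-p}X_1^2\cdots X_m^2\,dx}\leq c_* .
\]}

{\bf Theorem B }{\em There are positive constants $\kappa_0$ and $C$, depending only on $N,k,p$, with the
following properties.

(1) If $K$ is a surface with modulus $\kappa\omega_n$, $0<\kappa\leq\kappa_0$, then (\ref{1.2}) holds
for some $M$. More precisely, for all $u\in C_c^\infty(\Omega\setminus K)$,
\[
I_0[u]+M\int_\Omega|u|^pdx\geq\bigl(c_*-C\sqrt\kappa\,\bigr)\int_\Omega\frac{|u|^p}{d^p}X_1^2\,dx\geq0 .
\]
(2) There exists a closed $C^1$ surface $K$ of codimension $k$, whose tangent plane has modulus of
continuity $C\omega_n$, for which (\ref{1.2}) fails for every $M$. It is smooth except at one point, and
for $k=1$ it is the boundary of $\Omega$.}

In particular, consider the class of closed surfaces whose tangent plane has modulus of continuity
$O(|\log r|^{-\gamma})$. Inequality (\ref{1.2}) holds throughout this class if and only if the series
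expansion (\ref{1.3}) does, and this happens if and only if
\[
\gamma>\max\Bigl\{\frac12,\ \frac{n-1}{n}\Bigr\}.
\]
A Dini modulus is $o(X_1)$, so Theorem A covers all $C^{1,{\rm Dini}}$ surfaces. We do not claim that the
factor $X_2^5$ in Theorem A is optimal, and we do not treat the degenerate case $p=k$.

For $C^2$ boundaries and general $p$, inequality (\ref{1.2}) is due to \cite{MS}. For smooth surfaces of
higher codimension see \cite{DD,FMT}. These works use a pointwise bound for $d\Delta d+1-k$. Boundaries
of class $C^{1,\alpha}$ were treated in \cite{LP,DPD} by comparing $d$ with a solution of an elliptic
equation. On a $C^1$ surface, localization gives (\ref{1.2}) with any constant smaller than $|H|^p$,
cf.\ \cite{D}. Theorem B shows that the endpoint can be lost.

We next state the scale invariant result that lies behind these theorems. For small $L>0$ we set
\[
\tau_n(L)=\begin{cases}L^2\log(1/L),&n=1,\\ L^2\log^2(1/L),&n=2,\\ L^{n/(n-1)},&n\geq3.\end{cases}
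\]
For small $L$ and $r$ one checks directly that
\begin{equation}
L^2=o(\tau_n(L)),\qquad \tau_n(L)/L\ \mbox{ is increasing},\qquad
\tfrac15X_1(r)\leq\tau_n(\omega_n(r))\leq X_1(r).
\label{1.4}
\end{equation}

{\bf Theorem C }{\em There are positive constants $L_0,c,C$, depending only on $N,k,p$, such that for
$0<L\leq L_0$:

(1) For every $L$-graph $K$ and all $u\in C_c^\infty(\R^N\setminus K)$,
\[
\int|\nabla u|^pdx\geq\bigl(|H|^p-C\tau_n(L)^2\bigr)\int\frac{|u|^p}{d^p}dx .
\]
(2) There is a smooth $L$-graph for which this fails when $C$ is replaced by $c$. If $k=1$ it fails for
a function supported above the graph.}

Applying (\ref{1.1}) in the vertical directions gives a loss of order $L^2$. By Theorem C, the true worst
loss for the domain above a graph is of order $L^4\log^2(1/L)$ in $\R^2$, $L^4\log^4(1/L)$ in $\R^3$ and
$L^{2(N-1)/(N-2)}$ for $N\geq4$. For other estimates of Hardy constants of non-convex domains we refer to
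\cite{D,LS,BT} and to the survey \cite{B}.

Parts (1) are proved by the vector field method of \cite{BFT1,BFT2}. The new point is to replace
$d^{1-k}\nabla d$ by a nearby field that is exactly divergence free, so that $\Delta d$ never appears.
This field is studied in Section 2 and used in Section 3. Its deviation from $d^{1-k}\nabla d$ is
estimated through Jones' flatness numbers \cite{J}, in the spirit of \cite{Do}; related integrals of
the surface measure occur in \cite{DEM}. Parts (2) are proved in Section 4. The dimension enters
because a thin spike of $K$ costs little energy but shortens $d$ on a large set. This is related to the
observation of Jones and Fang \cite{F} that in high dimensions the sup-norm flatness numbers of a
Lipschitz graph need not be square summable.

\section{A substitute for condition (C)}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $N,k,p$, and $L_0$ is a
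small constant of the same kind. In this section $K$ coincides with an $L_0$-graph in every ball
$B(a,r_0)$, $a\in K$, and we work in the region $0<d<r_0/100$. For a graph we take $r_0=\infty$.

Suppose that $K$ is the graph of an $L$-Lipschitz map $h$, that $x=(x',x'')\in\R^n\times\R^k$, and that
$(z,h(z))$ is a point of $K$ nearest to $x$. Then $d\leq|x''-h(x')|\leq|x''-h(z)|+L|x'-z|$ and
$d^2=|x'-z|^2+|x''-h(z)|^2$. Hence
\begin{equation}
|x''-h(x')|\leq(1+L)d,\qquad|x'-z|\leq3Ld.
\label{2.1}
\end{equation}

Let $P_a$ be the orthogonal projection onto the tangent space of $K$ at $a$, defined for almost all $a$.
Fix a smooth $g\geq0$ with $g(0)>0$ and $g=0$ on $[1/4,\infty)$, and set
\[
\xi(x)=\int_{K\cap B(x,4d(x))}\frac{x-a}{|x-a|^N}\;g\Bigl(\frac{|P_a(x-a)|^2}{|x-a|^2}\Bigr)dS(a).
\]
If the integrand is nonzero at a point $a=(w,h(w))$ of the graph, then $|x'-w|\leq(\frac12+CL)|x-a|$. By
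(\ref{2.1}) we also have $|x-a|\leq(1+L)(|x'-w|+d)$, and so $|x-a|\leq3d$. Locally in $x$ we may
therefore integrate over a fixed set. A field of the form $v|v|^{-N}G(v/|v|)$ is divergence free for
$v\neq0$. Thus $\xi$ is smooth off $K$ and
\[
\diver\xi=0 .
\]
If $K$ is a plane, symmetry and scaling show that $\xi$ is a positive multiple of $d^{1-k}\nabla d$. We
normalize $g$ so that this multiple is one, and for general $K$ we define
\[
F=\nabla d-d^{k-1}\xi .
\]
Note that for $a\in K$ the values of $d$ and $F$ in $B(a,R)$ depend only on $K\cap B(a,5R)$.

\begin{prop}\label{prop:F}
Let $K$ be an $L$-graph, $0<L\leq L_0$, and let $\tau=\tau_n(L)$. Then $|F|\leq CL$ almost everywhere, and
\[
\int_{B(a,R)}(|F|-C\tau)_+^2\,\frac{dx}{d^k}\leq C\tau R^n,\qquad a\in K,\quad R>0 .
\]
\end{prop}

{\em Proof.} Take $a=0$. Multiplying $h$ by a cut-off function equal to one for $|y|\leq5R$ and to zero
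for $|y|\geq10R$ does not affect $F$ in $B(0,R)$, and at most triples $L$. It is therefore enough to
prove, for compactly supported $h$, the pointwise bound and
\begin{equation}
\int_{\R^N}(|F|-C\tau)_+^2\,\frac{dx}{d^k}\leq C\tau L^{-2}\cE,\qquad\cE=\int_{\R^n}|Dh|^2dy .
\label{2.2}
\end{equation}

{\bf Step 1.} Fix an even function $0\leq\psi\in C_c^\infty(B(0,1))$ on $\R^n$ with integral one. Let
$\psi_t=t^{-n}\psi(\cdot/t)$ and $h_t=\psi_t*h$, and let $A_{y,t}$ be the first order Taylor polynomial of
$h_t$ at $y$. We define
\begin{gather*}
b(y,t)=\sup_{B(y,t)}\bigl(|\partial_th_t|+t|D^2h_t|\bigr),\\
\beta(y,t)=\frac1t\sup_{B(y,t)}|h-A_{y,t}|,\qquad\beta_*=(\beta-\tau)_+ .
\end{gather*}
All three are at most $CL$. We write $\|\cdot\|$ for the norm of $L^2(\R^n\times(0,\infty),dy\,dt/t)$.

The entries of $\partial_th_t$ and $tD^2h_t$ are sums of terms $\phi_t*\partial_jh$ with
$\phi\in C_c^\infty$ and $\int\phi=0$. By the Sobolev embedding, the supremum of such a term over $B(y,t)$
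is controlled by the $L^2$ means of $(\partial^\gamma\phi)_t*\partial_jh$, $|\gamma|\leq n$, over that
ball. Plancherel's theorem then gives
\begin{equation}
\|b\|^2\leq C\cE .
\label{2.3}
\end{equation}
Next, $\beta\leq Cb+t^{-1}\sup_{B(y,t)}|h-h_t|$ and $|h-h_{\tau t/L}|\leq\tau t$. Moreover, for $s\leq t$,
\[
\sup_{B(y,t)}|\partial_sh_s|^2\leq Cs^{-n}\int_{B(y,2t)}b(w,s)^2dw .
\]
Integrating $\partial_sh_s$ over $\tau t/L<s<t$ and putting $s=\lambda t$ we obtain
\[
\beta_*(y,t)\leq Cb(y,t)+C\int_{\tau/L}^1\lambda^{-n/2}
\Bigl(t^{-n}\int_{B(y,2t)}b(w,\lambda t)^2dw\Bigr)^{1/2}d\lambda .
\]
By Minkowski's inequality, (\ref{2.3}) and the definition of $\tau_n$,
\begin{equation}
\|\beta_*\|^2\leq C\Bigl(1+\int_{\tau/L}^1\lambda^{-n/2}d\lambda\Bigr)^2\cE\leq C\tau L^{-2}\cE .
\label{2.4}
\end{equation}

{\bf Step 2.} Fix $(y,t)$ and write $A=A_{y,t}$, $\beta=\beta(y,t)$. Let $\Pi$ be the graph of $A$ and
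$d_\Pi$ the distance from $\Pi$. Let $x$ be a point of differentiability of $d$ in the set
\[
W(y,t)=\{x:\ |x'-y|<t/10,\ \ t/20<d(x)<t/10\}.
\]
Denote its nearest points on $K$ and on $\Pi$ by $(z,h(z))$ and $(\bar z,A(\bar z))$, and put
$\theta=|z-\bar z|/t$. Both $z$ and $\bar z$ lie in $B(y,t/4)$. Hence $\theta\leq1/2$ and
\begin{equation}
|d-d_\Pi|\leq\beta t,\qquad|\nabla d-\nabla d_\Pi|\leq C(\beta+\theta)\qquad\mbox{at }x.
\label{2.5}
\end{equation}
By the area formula,
\[
\xi(x)=\int_{B(y,t)}\Psi\bigl(x-(w,h(w)),Dh(w)\bigr)dw,
\]
where $\Psi(v,Q)$ is smooth for $v\neq0$ and homogeneous of degree $1-N$ in $v$. The same formula with
$A$ in place of $h$ gives $d_\Pi^{1-k}\nabla d_\Pi$. The first arguments of $\Psi$ have size comparable to
$t$, so by Taylor's formula the two integrands differ by
\[
\partial_Q\Psi\bigl(x-(w,A(w)),DA\bigr)\,D(h-A)(w)+O\bigl((\beta+L^2)t^{1-N}\bigr).
\]
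The coefficient of $D(h-A)$ vanishes near $\partial B(y,t)$ and has gradient $O(t^{-N})$. An integration
by parts yields $|\xi-d_\Pi^{1-k}\nabla d_\Pi|\leq C(\beta+L^2)t^{1-k}$. Together with (\ref{2.5}) this
gives
\begin{equation}
|F(x)|\leq C\bigl(\beta(y,t)+\theta+L^2\bigr).
\label{2.6}
\end{equation}

{\bf Step 3.} We estimate $\theta$. The point $\bar z$ satisfies $\bar z-x'=(DA)^T(x''-A(\bar z))$. Using
this when expanding the inequality $|x-(z,h(z))|^2\leq|x-(\bar z,h(\bar z))|^2$, we find
\begin{align*}
|z-\bar z|^2\leq{}&2(x''-A(\bar z))\cdot\bigl(h(z)-h(\bar z)-DA\,(z-\bar z)\bigr)\\
&+2(A(\bar z)-h(\bar z))\cdot(h(z)-h(\bar z)).
\end{align*}
The last term is at most $CL^2t|z-\bar z|$. Suppose that $\theta>0$ and $\theta t\leq s\leq2\theta t$. Then
\[
|h(z)-h(\bar z)-Dh_s(\bar z)(z-\bar z)|\leq2s\beta(\bar z,s),\qquad|Dh_t(\bar z)-DA|\leq Cb(y,t).
\]
It follows that for all such $s$
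\begin{equation}
\theta\leq C\bigl(\beta(\bar z,s)+|Dh_s(\bar z)-Dh_t(\bar z)|+b(y,t)+L^2\bigr).
\label{2.7}
\end{equation}
In particular $\theta\leq CL$, and (\ref{2.6}) gives $|F|\leq CL$.

For $\tau t\leq s\leq t$ we write $Dh_s-Dh_t=\psi_s*(Dh_{\tau t}-Dh_t)+E_{s,t}$, where
\[
E_{s,t}=\psi_s*(Dh-Dh_{\tau t})-\psi_t*(Dh-Dh_s).
\]
The first summand is bounded by $CG_t$, where $G_t=\cM|Dh_{\tau t}-Dh_t|$ and $\cM$ is the
Hardy--Littlewood maximal operator. Assume that $\theta$ exceeds a large multiple of $\tau$. Then
$[\theta t,2\theta t]\subset[\tau t,t]$. By (\ref{2.7}), for each $s\in[\theta t,2\theta t]$ the ratio
$s/t$ is at most $C$ times one of the four numbers $b(y,t)$, $G_t(\bar z)$, $|E_{s,t}(\bar z)|$,
$\beta_*(\bar z,s)$. Since $\theta^2\leq\int_{\theta t}^{2\theta t}(s/t)^2ds/s$, we conclude that in
every case
\begin{equation}
\theta^2\leq C\bigl(\tau^2+b(y,t)^2+U(\bar z,t)^2\bigr),
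\label{2.8}
\end{equation}
where
\[
U(w,t)^2=G_t(w)^2+\int_{\tau t}^t\Bigl(|E_{s,t}(w)|^2
+\frac{s^2}{t^2}\,{\bf1}_{\{s/t\leq C\beta_*(w,s)\}}\Bigr)\frac{ds}{s}.
\]

{\bf Step 4.} Uniformly in $\zeta\in\R^n$ we have
\begin{gather*}
\int_0^\infty|\hat\psi(\tau t\zeta)-\hat\psi(t\zeta)|^2\frac{dt}t\leq C\log\frac1\tau,\\
\iint_{0<r<s}|\hat\psi(s\zeta)|^2\,|1-\hat\psi(r\zeta)|^2\frac{dr}r\frac{ds}s\leq C.
\end{gather*}
By Plancherel's theorem and the maximal theorem, the first two terms of $U^2$ contribute at most
$C\cE\log(1/\tau)$ to $\|U\|^2$. In the third term we integrate first with respect to $dt/t$, and obtain
at most $C\|\beta_*\|^2$. As $\log(1/\tau)\leq C\tau L^{-2}$, it follows from (\ref{2.4}) that
\begin{equation}
\|U\|^2\leq C\tau L^{-2}\cE .
\label{2.9}
\end{equation}
For fixed $x''$ the map $x'\mapsto\bar z$ is affine, with derivative close to the identity. On $W(y,t)$
the variable $x''$ stays in a ball of radius $t$. Thus (\ref{2.6}) and (\ref{2.8}) give
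\[
t^{-N}\int_{W(y,t)}(|F|-C\tau)_+^2dx\leq C(\beta_*^2+b^2)(y,t)+Ct^{-n}\int_{B(y,t)}U(w,t)^2dw .
\]
We integrate this with respect to $dy\,dt/t$. For each $x\notin K$ the integral of $t^{-N}$ over
$\{(y,t):x\in W(y,t)\}$ equals $c\,d(x)^{-k}$. Hence (\ref{2.2}) follows from (\ref{2.3}), (\ref{2.4})
and (\ref{2.9}). $\hfill //$

The part of $F$ that is small only on average will be compensated by a second field. We construct it
with a fundamental solution of the divergence supported in a cone, as in \cite{Bo}.

\begin{lemma}\label{lem:Z}
Let $\delta\leq r_0/100$, let $\sigma$ be nondecreasing, and let $\mu$ be a measurable function on
$\{0<d<5\delta\}$ such that
\[
0\leq\mu\leq\sigma(d),\qquad\int_{B(a,R)}\mu\,\frac{dx}{d^k}\leq\sigma(R)R^n\quad(a\in K,\ R<5\delta).
\]
Then there is a vector field $Z$ on $\{0<d<\delta\}$ with $\diver Z=\mu d^{-k}$ in the sense of
distributions and $d^{k-1}|Z|\leq C\sigma(5d)$.
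\end{lemma}

{\em Proof.} For a unit vector $\nu$ let $G(v,\nu)=c_Nv|v|^{-N}{\bf1}_{\{\nu\cdot v>|v|/2\}}$. In polar
coordinates one sees that, for a suitable $c_N$, its divergence in $v$ is the Dirac mass at $0$. Set
\[
Z(x)=\int_{B(x,4d(x))}G\bigl(x-\tilde x,\nabla d(\tilde x)\bigr)\,\mu(\tilde x)\,d(\tilde x)^{-k}\,d\tilde x .
\]
Suppose that $|x-\tilde x|<5d(x)$ and $G(x-\tilde x,\nu)\neq0$, where $\nu=\nabla d(\tilde x)$. Let
$a,\tilde a\in K$ be nearest to $x,\tilde x$. By (\ref{2.1}) we have
$|\nu\cdot(a-\tilde a)|\leq CL_0|a-\tilde a|$, and also
$|a-\tilde a|\leq2|x-\tilde a|\leq2(d(\tilde x)+|x-\tilde x|)$. Therefore
\[
d(x)\geq\nu\cdot(x-a)\geq\tfrac12|x-\tilde x|+d(\tilde x)-CL_0\bigl(d(\tilde x)+|x-\tilde x|\bigr)
\geq\tfrac13|x-\tilde x| .
\]
Once again we may integrate, locally in $x$, over a fixed ball, and Fubini's theorem gives
$\diver Z=\mu d^{-k}$. With $d=d(x)$, the ball $B(x,d/2)$ contributes at most $C\sigma(2d)d^{1-k}$ to
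$|Z(x)|$. The rest lies in $B(a,5d)$ and contributes at most $Cd^{1-N}\sigma(5d)d^n$. $\hfill //$

\section{The series expansion}

Here we prove parts (1) of the three theorems. Let $T$ be a locally bounded vector field with locally
bounded divergence on an open set, and let $u$ be smooth with compact support in that set. Integration by
parts and Young's inequality give, as in \cite{BFT2},
\begin{equation}
\int|\nabla u|^pdx\geq\int\bigl(\diver T-(p-1)|T|^{\frac p{p-1}}\bigr)|u|^pdx .
\label{3.1}
\end{equation}
Given a $C^1$ function $\eta$ of one variable and a field $Z$ with $\diver Z=\mu d^{-k}$, we take
\[
T=H|H|^{p-2}d^{k-p}\,Y,\qquad Y=\Bigl(1+\frac{p-1}{pH}\,\eta(d)\Bigr)\xi+HZ .
\]
Since $\diver\xi=0$ and $d^{k-1}\xi=\nabla d-F$, we have almost everywhere
\[
\frac{d^p}{|H|^p}\bigl(\diver T-(p-1)|T|^{\frac p{p-1}}\bigr)
=\Phi(d^{k-1}Y)+\frac{p-1}{pH^2}\,d\,\eta'(d)\,(1-F\cdot\nabla d)+\mu,
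\]
where $\Phi(v)=p\,v\cdot\nabla d-(p-1)|v|^{p/(p-1)}$. The function $\Phi$ is smooth near $v=\nabla d$, it
has a critical point there, and $\Phi((1+s)\nabla d)=1-\frac p{2(p-1)}s^2+O(|s|^3)$. Put
$q=d^{k-1}|Z|$. Wherever $|\eta|$, $|F|$ and $q$ are sufficiently small, Taylor's formula yields
\begin{align}
d^p\bigl(\diver T-(p-1)|T|^{\frac p{p-1}}\bigr)\geq{}&|H|^p+c_*\bigl(2d\,\eta'-\eta^2\bigr)+|H|^p\mu\nonumber\\
&-C_1\bigl((|\eta|+d\,|\eta'|)|F|+|F|^2\bigr)\nonumber\\
&-C_1\bigl(|\eta|^3+|\eta|q+q^2\bigr).
\label{3.2}
\end{align}

{\em Proof of Theorem C(1):} Take $\eta=0$ and $\mu=2C_1|H|^{-p}(|F|-C\tau)_+^2$, with $C$ and $\tau$ as
in Proposition \ref{prop:F}. Since $|F|^2\leq CL^2\leq C\tau$, Lemma \ref{lem:Z} applies with
$\delta=\infty$ and $\sigma$ a constant multiple of $\tau$. Thus $q\leq C\tau$, and the right hand side of
(\ref{3.2}) is at least $|H|^p-C\tau^2$. $\hfill //$

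{\em Proof of Theorems A(1) and B(1):} By a dilation we may assume that $D=1$; this changes the moduli by
a factor $1+o(1)$. Then $K$ has modulus $\eps^2\omega_n$, where $\eps=\sqrt{2\kappa}$ in Theorem B and
$\eps(r)=C_KX_2^{5/2}(r)$ in Theorem A. We only consider distances that are small in terms of $K$ and
$\eps$. In particular $\eps\leq1$, and $\tau_n(\eps^2\omega_n)\leq\eps^2X_1$ by (\ref{1.4}).

{\bf Step 1.} Define $R_j$ by $X_1(R_j)=2^{-j}$, and let $S_j=\{R_{j+1}<d\leq R_j\}$. On
$[R_{j+1},10R_j]$ each of $\eps$ and $X_1$ varies by a bounded factor. For a large constant $C_2$ we set
\[
\mu_0=\eps(d)^{-1}\bigl(|F|-C_2\,\eps^2(d)X_1(d)\bigr)_+^2 .
\]
Let $a\in K$ and $r=\min\{R,R_j\}$. The set $S_j\cap B(a,R)$ is covered by $C(R/r)^n$ balls of radius
$2r$ centered on $K$. In each of them we apply Proposition \ref{prop:F} with $L=(\eps^2\omega_n)(10R_j)$.
This gives
\begin{equation}
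\int_{S_j\cap B(a,R)}\mu_0\,\frac{dx}{d^k}\leq C\eps(R_j)2^{-j}R^n,
\label{3.3}
\end{equation}
as well as $|F|^2\leq C\eps^2X_1$, and hence $\mu_0\leq C\eps X_1$. Summing (\ref{3.3}) over those $j$ for
which $R_{j+1}<R$, we see that $\mu_0$ satisfies the hypotheses of Lemma \ref{lem:Z} with
$\sigma=C\eps X_1$. By Young's inequality we also have
\begin{equation}
X_1|F|+|F|^2\leq C(\eps X_1^2+\mu_0).
\label{3.4}
\end{equation}
Suppose now that $|\eta(t)|+t|\eta'(t)|\leq4X_1(t)$ for small $t$, and take $\mu$ to be a large constant
multiple of $\mu_0$. Then $q\leq C\eps X_1$. Since $X_1\leq\eps$ near $K$, (\ref{3.2}) and (\ref{3.4})
show that in some $\Omega_\delta$
\begin{equation}
d^p\bigl(\diver T-(p-1)|T|^{\frac p{p-1}}\bigr)\geq|H|^p+c_*(2d\,\eta'-\eta^2)-C\eps X_1^2 .
\label{3.5}
\end{equation}

{\bf Step 2.} We choose $\eta$. Put
\[
\pi_i=X_1\cdots X_i,\qquad\eta_m=\sum_{i=1}^m\pi_i,\qquad B_m=\sum_{i=1}^m\pi_i^2 .
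\]
From $tX_i'=\pi_iX_i$ one gets $t\pi_i'=\pi_i\eta_i$, and hence the identity of \cite{BFT2}
\begin{equation}
2t\eta_m'-\eta_m^2=B_m .
\label{3.6}
\end{equation}
For Theorem B we take $\eta=X_1$. The right hand side of (\ref{3.5}) is then
$|H|^p+(c_*-C\sqrt\kappa)X_1^2$.

For Theorem A we need bounds that are uniform in $m$. We claim that
\begin{equation}
\eta_m(t)\leq\frac{2}{\log(1/t)},\qquad0<t<1 .
\label{3.7}
\end{equation}
Indeed, let $s=1/X_1(t)$. Then $\eta_{m+1}(t)=s^{-1}(1+\eta_m(1/s))$, and (\ref{3.7}) follows by induction
from $\eta_0=0$ and the inequality $\log s\geq2(s-1)/(s+1)$. Using this recursion twice and then
(\ref{3.7}), we get $\eta_m\leq X_1+(1+o(1))X_1X_2$ as $t\to0$, uniformly in $m$. Also
$B_m\leq\eta_m^2$, so $0\leq t\eta_m'\leq\eta_m^2$. Thus $\eta=\eta_m+X_1X_2^{5/4}$ is admissible in
Step 1, and for small $t$
\begin{align*}
2t\eta'-\eta^2&=B_m+X_1X_2^{5/4}\Bigl(2X_1+\tfrac52X_1X_2-2\eta_m-X_1X_2^{5/4}\Bigr)\\
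&\geq B_m+\tfrac14X_1^2X_2^{9/4}.
\end{align*}
Since $\eps=o(X_2^{9/4})$, the right hand side of (\ref{3.5}) is at least $|H|^p+c_*B_m$ in
$\Omega_\delta$, with $\delta$ independent of $m$.

{\bf Step 3.} For $u\in C_c^\infty(\Omega_\delta)$, (\ref{3.1}) now gives both inequalities with $M=0$; in
Theorem A we let $m\to\infty$. For general $u$ we use the field $\chi(d)T$, where $\chi$ is smooth,
$\chi=1$ on $(0,\delta/4]$ and $\chi=0$ on $[\delta/2,\infty)$. On $\Omega\cap\{d\geq\delta/4\}$ this
field and its divergence are bounded uniformly in $m$. So is $B_m$, by (\ref{3.7}) and
$\sup_\Omega d<1$. The resulting error is absorbed by $M\int_\Omega|u|^pdx$. $\hfill //$

\section{Best constants and best regularity}

We now prove parts (2). By approximation, compactly supported Lipschitz functions may be used as test
functions.

{\em Proof of Theorem A(2):} We keep the notation of Section 3, take $\delta$ small, and allow constants
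to depend on $K$, $m$ and $M$. Since $\xi$ is divergence free,
$\int_\Omega\phi'(d)\,\xi\cdot\nabla d\,dx=0$ for all $\phi\in C_c^\infty(0,\delta)$. Hence there is a
constant $c_0$ such that $\int_\Omega\phi(d)\,\xi\cdot\nabla d\,dx=c_0\int\phi\,dt$ for all
$\phi\in C_c(0,\delta)$. Equivalently,
\begin{equation}
\int_\Omega\phi(d)\,(1-F\cdot\nabla d)\,\frac{dx}{d^k}=c_0\int_0^\delta\phi(t)\,\frac{dt}t,
\label{4.1}
\end{equation}
and $c_0>0$ because $|F|\leq1/2$. On $S_j$ we have $\pi_m^{-1}\leq C2^jj^{5/4}$ and $\eps\leq Cj^{-5/2}$,
and also $\int_{S_j}d^{-k}dx\leq C2^j$. So (\ref{3.3}) and (\ref{3.4}) give
\begin{equation}
\int_{\Omega_\delta}\frac{X_1|F|}{\pi_m}\,\frac{dx}{d^k}\leq C\sum_jj^{-5/4}<\infty .
\label{4.2}
\end{equation}
Let $\chi(s)=\exp\bigl(-1/((s-1)(2-s))\bigr)$ on $(1,2)$ and $\chi=0$ elsewhere. For large $\Lambda$ we
define
\[
V(t)=\frac{1}{\pi_m(t)}\,\chi\Bigl(\frac{\log(1/X_m(t))}{\Lambda}\Bigr),\qquad u=d^{-H}V(d)^{1/p}.
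\]
Then $I_m[u]=\int_\Omega\phi(d)d^{-k}dx$, where
\[
\phi=V\Bigl(\Bigl|H+\frac\zeta p\Bigr|^p-|H|^p-c_*B_m\Bigr),\qquad
\zeta=-\frac{tV'}{V}=\eta_m+\frac{\pi_m\chi'}{\Lambda\chi}.
\]
Since $\chi|\chi'/\chi|^j$ is bounded for each $j$, we have $|\phi|\leq CX_1/\pi_m$, and by Taylor's formula
\[
\phi\leq H|H|^{p-2}V\zeta+c_*V(\zeta^2-B_m)+CX_1^3/\pi_m .
\]
With respect to $dt/t$ the first term has integral zero and the last is integrable. An integration by
parts and (\ref{3.6}) show that
\[
\int V(\zeta^2-B_m)\frac{dt}t=\int V(\zeta-\eta_m)^2\frac{dt}t=\frac1\Lambda\int_1^2\frac{\chi'^2}{\chi}\,ds .
\]
By (\ref{4.1}) and (\ref{4.2}) we conclude that $I_m[u]\leq C$ uniformly in $\Lambda$. Clearly also
$\int_\Omega|u|^pdx\leq C$. On the other hand, by (\ref{4.1}),
\[
\int_\Omega\frac{|u|^p}{d^p}\pi_m^2\,dx\geq\frac{c_0}2\int V\pi_m^2\,\frac{dt}t=c\Lambda .
\]
The quotient in Theorem A(2) is therefore at most $c_*+C/\Lambda$, and we let $\Lambda\to\infty$.
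$\hfill //$

The next proposition contains Theorem C(2). We fix a unit vector $e\in\R^k$, with $e=1$ if $k=1$.

\begin{prop}\label{prop:ex}
Let $L$ be small and $\tau=\tau_n(L)$. There is a real function $h\in C_c^\infty(B(0,1))$ on $\R^n$ with
$|\nabla h|\leq L$ and $|D^2h|\leq\exp(C/\tau)$ such that, for $K=\{(y,h(y)e):y\in\R^n\}$,
\begin{equation}
\int|\nabla u|^pdx<\bigl(|H|^p-c\tau^2\bigr)\int\frac{|u|^p}{d^p}dx
\label{4.3}
\end{equation}
for some $u\in C_c^\infty(B(0,1)\setminus K)$. If $k=1$, then $u$ is supported above $K$.
\end{prop}

{\em Proof.} Until the last step $h$ will be a $\Z^n$-periodic $L$-Lipschitz function, and $\av{\cdot}$
denotes the mean over a period cell. We define $h_t$ and $b$ as in Section 2, and put $h^t=h-h_t$. For
$|\alpha|\leq1$ let
\[
\Gamma_\alpha(y,t)=\sup_{w\in\R^n}\Bigl\{\frac{2\alpha}t\bigl(h^t(y+tw)-h^t(y)\bigr)-|w|^2\Bigr\}.
\]
This quantity will measure how much the oscillations of $h$ below scale $t$ shorten the distance at height
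$t$. The supremum is attained for $|w|\leq4L$. Moreover $0\leq\Gamma_\alpha\leq4L^2$, and $\Gamma_\alpha$
is nondecreasing in $\alpha\geq0$. In the first two steps we construct $h$ so that
\begin{equation}
\int_{|\log t|\leq C/\tau}\av{\Gamma_{1/2}(\cdot,t)}\,\frac{dt}t\geq c\tau .
\label{4.4}
\end{equation}

{\bf Step 1.} Let $n=1$ and $h(y)=\frac L{2\pi}\sin2\pi y$. For $t\geq C$ the function $h^t$ is a multiple
of $h$ by a factor between $1/2$ and $3/2$. The choice $w=\frac12(h^t)'(y)$ gives
$\Gamma_{1/2}\geq(1-CLt)w^2$. Thus $\av{\Gamma_{1/2}}\geq cL^2$ for $C\leq t\leq c/L$, and (\ref{4.4})
follows.

{\bf Step 2.} Let $n\geq2$. We write $\Delta_af(y)=f(y+a)+f(y-a)-2f(y)$. Averaging over $w=\pm a/t$ and
using $|D^2h_t|\leq CL/t$ we get
\begin{equation}
\Gamma_{1/2}(y,t)\geq\frac{\Delta_ah(y)}{2t}-\frac{2|a|^2}{t^2},\qquad a\in\R^n .
\label{4.5}
\end{equation}
Put $\delta=\tau/L$ and $\varphi(y)=\phi(\dist(y,\Z^n))$, where
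\[
\begin{array}{lll}
\phi(r)=\delta\log_+\dfrac1{2\max\{r,\delta\}},\quad&\lambda=\frac12\delta\log(1/\delta),\quad&\mbox{if }n=2,\\[10pt]
\phi(r)=(\delta-r)_+,&\lambda=\delta,&\mbox{if }n\geq3.
\end{array}
\]
Then $|\nabla\varphi|\leq1$ and
\begin{equation}
\phi(0)+\phi(2r)-2\phi(r)\geq\lambda\qquad\mbox{for }2\sqrt\delta\leq r\leq1/4 .
\label{4.6}
\end{equation}
Let $m$ be the integer part of $c_1/\av{|\nabla\varphi|^2}$, where $c_1$ is a small constant. It is
comparable to $\delta^{-2}/\log(1/\delta)$ if $n=2$ and to $\delta^{-n}$ if $n\geq3$. In both cases
$m\leq C/\tau$.

We superpose $m$ generations of these spikes at random. Let $\sigma_i=\pm1$ and $\zeta_i\in[0,1]^n$ be
independent and uniformly distributed, and set
\[
f_i(y)=\sigma_i2^{-i}\varphi\bigl(2^i(y-\zeta_i)\bigr),\qquad f=\sum_{i=1}^mf_i .
\]
To control the slope we use Lipschitz truncation \cite{AF}. Every Lipschitz function satisfies
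$|f(y)-f(z)|\leq C|y-z|\,(\cM|\nabla f|(y)+\cM|\nabla f|(z))$ for all $y,z$, see \cite{H}. So $f$ is
$C_3$-Lipschitz on the periodic set $G=\{\cM|\nabla f|\leq2\}$. We define
\[
h(y)=L\inf_{z\in G}\bigl(f(z)/C_3+|y-z|\bigr),
\]
and $h=0$ if $G$ is empty. Then $h$ is periodic and $L$-Lipschitz, and $h=Lf/C_3$ on $G$.

Fix $y$ and $i$. Let $y+a_i$ be the point of the lattice $\zeta_i+2^{-i}\Z^n$ nearest to $y$. The vector
$2^ia_i$ is uniformly distributed in $[-\frac12,\frac12]^n$. Let $E_i(y)$ be the event that
\[
\sigma_i=1,\qquad\Delta_{a_i}(f-f_i)(y)\geq0,\qquad\cM|\nabla(f-f_i)|\leq1\ \mbox{ at $y$ and at }y\pm a_i .
\]
The function $f-f_i$ is independent of $(\sigma_i,\zeta_i)$, and its law is invariant under translations
and under a change of sign. The expectation of $\av{|\nabla(f-f_i)|^2}$ is at most $c_1$. By the maximal
theorem and Chebyshev's inequality, the probability of $E_i(y)$ conditional on $\zeta_i$ is therefore at
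least $\frac12(\frac12-Cc_1)\geq\frac18$. On $E_i(y)$ the points $y$ and $y\pm a_i$ belong to $G$, because
$|\nabla f_i|\leq1$.

Set $\gamma=L\lambda/(8C_3)$ and $\rho_i=(2^i\gamma t)^{1/2}$. Call the index $i$ {\em good} for $(y,t)$
if $E_i(y)$ occurs and
\[
4\sqrt\delta\leq\rho_i\leq1/4,\qquad\rho_i/2\leq2^i|a_i|\leq\rho_i .
\]
For a good index, (\ref{4.6}) gives $\Delta_{a_i}h(y)\geq8\gamma2^{-i}$, and then (\ref{4.5}) gives
$\Gamma_{1/2}(y,t)\geq2\gamma2^{-i}/t=2\gamma^2\rho_i^{-2}$. These lower bounds form a geometric sequence
of ratio $1/2$, so that
\[
\Gamma_{1/2}(y,t)\geq\gamma^2\sum_{i\ {\rm good}}\rho_i^{-2}.
\]
If $4\sqrt\delta\leq\rho_i\leq1/4$, then $|\log t|\leq C/\tau$, and $i$ is good with probability at least
$c\rho_i^n$. We integrate the last sum in $y$ and $t$ and take expectations. It follows that for some
choice of the $\sigma_i$ and $\zeta_i$ the left hand side of (\ref{4.4}) is at least
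\[
c\,mL^2\lambda^2\int_{4\sqrt\delta}^{1/4}\rho^{n-3}d\rho\ \geq\
\begin{cases}cL^2\log^2(1/\delta),&n=2,\\ cL^2\delta^{2-n},&n\geq3.\end{cases}
\]
In both cases this is at least $c\tau$, which proves (\ref{4.4}).

{\bf Step 3.} We now allow any $n\geq1$ and let $K$ be the graph of $he$. Since $|\partial_th_t|\leq L$,
the formula
\[
x=\bigl(y,\ t\nu+h_t(y)e\bigr),\qquad y\in\R^n,\quad t>0,\quad\nu\in S^{k-1},
\]
defines coordinates on $\R^N\setminus K$. If $k=1$ we use only $\nu=e$. By (\ref{2.1}),
$t/2\leq d\leq2t$. With $\alpha=\nu\cdot e$ we have
\[
dx=(1+\alpha\partial_th_t)\,t^{k-1}dt\,d\nu\,dy,\qquad
|\nabla t|^2=\frac{1+\alpha^2|\nabla h_t|^2}{(1+\alpha\partial_th_t)^2}.
\]
Let $A(t)$ and $Q(t)$ be the means, with respect to $y$ and $\nu$, of
$|\nabla t|^p(1+\alpha\partial_th_t)$ and of $(t/d)^p(1+\alpha\partial_th_t)$ respectively. Put
$E(t)=\av{b^2}+t^{-2}\av{(h^t)^2}$. The proof of (\ref{2.3}), with Parseval's identity and
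$1-\hat\psi(\zeta)=O(|\zeta|^2)$, shows that $\int_0^\infty E\,dt/t\leq CL^2$. We claim that
\begin{equation}
A=1+O(L^2),\qquad Q\geq A+c\av{\Gamma_{1/2}}-C(E+L^4).
\label{4.7}
\end{equation}
Fix $\nu$ and $t$, and note that $\av{\partial_th_t}=\av{h^t}=0$. Taylor's formula gives
\begin{equation}
\av{|\nabla t|^p(1+\alpha\partial_th_t)}=1+\frac p2\alpha^2\av{|\nabla h_t|^2}+O(E+L^4),
\label{4.8}
\end{equation}
and the first claim follows since $E\leq CL^2$. To estimate $Q$ we introduce
\[
N_\alpha(y)=\sup_z\Bigl\{\frac{2\alpha}t\bigl(h(z)-h(y)\bigr)-\frac{|z-y|^2}{t^2}\Bigr\}\in[0,L^2].
\]
A maximizer $z$ satisfies $|z-y|\leq2Lt$, and hence $|h(z)-h(y)|\leq2L^2t$. Using $(z,h(z)e)$ as a
competitor for the nearest point we find
\[
\frac{d^2}{t^2}\leq1-N_\alpha(y)-\frac{2\alpha h^t(y)}t+C\Bigl(\frac{h^t(y)^2}{t^2}+L^4\Bigr).
\]
Since $s^{-p/2}\geq1-\frac p2(s-1)$ for $s>0$, it follows that
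\begin{equation}
\av{(t/d)^p(1+\alpha\partial_th_t)}\geq1+\frac p2\av{N_\alpha}-C(E+L^4).
\label{4.9}
\end{equation}
In the definition of $N_\alpha$ we now take $z=\Theta(y)+tw$, where
$\Theta(y)=y+\alpha t\nabla h_t(y)$ and $|w|\leq4L$. Expanding $h_t$ about $y$ gives
\[
\frac{2\alpha}t\bigl(h_t(z)-h_t(y)\bigr)-\frac{|z-y|^2}{t^2}=\alpha^2|\nabla h_t(y)|^2-|w|^2+O(L^2b).
\]
We add the contribution of $h^t$ and maximize over $w$. With $S=\Gamma_\alpha+2\alpha h^t/t$ the result is
\[
N_\alpha\geq\alpha^2|\nabla h_t|^2+S\circ\Theta-2\alpha h^t/t-CL^2b .
\]
The map $\Theta$ is a diffeomorphism of $\R^n/\Z^n$ with Jacobian $1+O(b)$. Therefore
\[
|\av{S\circ\Theta}-\av S|\leq C\av{S^2}^{1/2}\av{b^2}^{1/2}\leq C(E+L^4),
\]
and so $\av{N_\alpha}\geq\alpha^2\av{|\nabla h_t|^2}+\av{\Gamma_\alpha}-C(E+L^4)$. We insert this in
(\ref{4.9}), subtract (\ref{4.8}) and average over $\nu$. As $\Gamma_\alpha\geq0$ for all $\alpha$ and
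$\Gamma_\alpha\geq\Gamma_{1/2}$ for $\alpha\geq1/2$, we obtain (\ref{4.7}).

{\bf Step 4.} Let $J=C_4/\tau$, where $C_4$ is a large constant. Take $\chi\in C_c^\infty(-2,2)$ with
$0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and set
\[
u_0=t^{-H}v(s),\qquad s=\log(1/t),\qquad v(s)=\chi^2(s/J).
\]
For all real $\zeta$ we have $|1+\zeta|^p\leq1+p\zeta+C\zeta^2$, with an additional term $C|\zeta|^p$ if
$p>2$. Hence
\[
|Hv+v'|^p\leq|H|^pv^p+H|H|^{p-2}(v^p)'+CJ^{-2}.
\]
Moreover $\int A\,(v^p)'ds=\int(A-1)(v^p)'ds=O(L^2)$. Up to a positive factor depending on $k$, the
integral of $|\nabla u_0|^p-|H|^p|u_0|^pd^{-p}$ over one period cell is
\[
\int\bigl(A|Hv+v'|^p-|H|^pQv^p\bigr)ds\leq-c\tau+C\bigl(J^{-1}+L^2+JL^4\bigr),
\]
where we used (\ref{4.7}) and (\ref{4.4}). Here $c$ and $C$ do not depend on $C_4$. Recall that
$L^2=o(\tau)$. Fixing first $C_4$ large and then taking $L$ small, we make the right hand side at most
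$-c\tau/2$. The integral of $|u_0|^pd^{-p}$ over one cell is at most $CJ$.

{\bf Step 5.} It remains to localize and to smooth. Let $R'=\lceil\exp(2J)\rceil$ and
$R=\lceil\exp(4J)\rceil$. Let $u$ be the product of $u_0$ with a cut-off function of $y$ which equals one
on $[-R,R]^n$, vanishes outside $[-R-R',R+R']^n$ and has gradient $O(1/R')$. Since $t\leq R'$ on the
support of $u_0$, each of the $O(R^{n-1}R')$ transition cells contributes $O(J)$ to the integrals.
Consequently
\[
\int|\nabla u|^pdx-|H|^p\int\frac{|u|^p}{d^p}dx\leq-c\tau R^n\leq-c\tau^2\int\frac{|u|^p}{d^p}dx .
\]
After a vertical translation we have $|h|\leq CL$. We multiply $h$ by a cut-off function equal to one on
$[-2R,2R]^n$ and supported in $[-3R,3R]^n$, and then mollify at scale $1/R$. The new function has slope
at most $2L$ and second derivatives $O(R)$. On the support of $u$, where $d\geq\frac12\exp(-2J)$, the
distance changes by at most $1/R$. The relative change is $O(\exp(-2J))=o(\tau^2)$, so (\ref{4.3}) holds.
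Finally we dilate by a factor $c/R$ and replace $L$ by $L/2$. $\hfill //$

{\em Proof of Theorem B(2):} Let $K_0$ be the boundary of a smooth convex body in $\R^n\times\R e$ which
lies above the plane $\R^n\times\{0\}$ and has a flat disc on that plane. Let $L_j\to0$ rapidly,
$\tau_j=\tau_n(L_j)$ and $r_j=\exp(-1/\tau_j)$. Choose pairwise disjoint balls $B(y_j,10r_j)$ inside the
disc which converge to its center. Let $h_j$ and $u_j$ be given by Proposition \ref{prop:ex} for $L_j$,
after the whole configuration has been dilated by the factor $r_j$ and translated to $y_j$. We obtain $K$
by replacing the disc with the graph of $\sum_jh_je$.

For $r=|y-z|$ we have
\[
|\nabla h_j(y)-\nabla h_j(z)|\leq\min\{2L_j,\ r\exp(C_5/\tau_j)\}.
\]
If $r\leq\exp(-2C_5/\tau_j)$, this is at most $\sqrt r\leq C\omega_n(r)$. Otherwise $\tau_j\leq CX_1(r)$,
and (\ref{1.4}) gives $L_j\leq C\omega_n(r)$. The supports of the $h_j$ are disjoint, so at most two
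indices contribute for given $y$ and $z$. Hence $K$ is of class $C^1$, and its tangent plane has modulus
of continuity $C\omega_n$.

On the support of $u_j$ the distance from $K$ equals the distance from the graph of $h_je$, and it is at
most $2r_j$. By (\ref{4.3}),
\[
I_0[u_j]<-c\,\tau_j^2\,r_j^{-p}\int_\Omega|u_j|^pdx .
\]
Since $\tau_j^2r_j^{-p}\to\infty$, inequality (\ref{1.2}) fails for every $M$. $\hfill //$

\end{document}
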